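\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\cG{\mathcal{G}}
\newcommand\cR{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title[]{Collapse of aggregation patches in the critical space and loss of half a derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study patches of the Newtonian aggregation equation in $\R^d$, $d\ge2$, which lie between two graphs. When the slopes are small in the critical Dini norm, we prove without any symmetry that the graphs exist globally and that the patch collapses onto a $C^1$ hypersurface. The limit profile is $C^{1/2}$, and this exponent is optimal. Global existence in the critical space was left open by Hmidi and Li, even for symmetric planar patches. For symmetric patches with $C^{1+s}$ graph we show that the profile has regularity exactly $s+\frac12$, so that it does not inherit the regularity of the graph, as had been expected. Finally, large smooth graphs may break down in finite time.
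\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the aggregation equation with Newtonian potential in $\R^d$, $d\geq2$,
\begin{equation}\label{agg}
\partial_t\varrho+\operatorname{div}(\varrho v)=0,\qquad v=-\nabla N*\varrho,\qquad \nabla N(X)=c_d\frac{X}{|X|^d},\quad c_d=\frac1{|\mathbb S^{d-1}|}.
\end{equation}
It arises in models of swarming and of vortex densities in superconductors. Bertozzi, Laurent and L\'eger \cite{BLL} proved that a bounded, compactly supported datum $\varrho_0\ge0$ generates a unique bounded weak solution up to the time $1/\|\varrho_0\|_\infty$. If $\varrho_0=\one_{D_0}$, this solution is $(1-t)^{-1}$ times a characteristic function. Taking $-\log(1-t)$ as the new time, one arrives at the patch problem
\begin{equation}\label{patch}
D_t=\Psi_t(D_0),\qquad \partial_t\Psi_t=v(t,\Psi_t),\quad \Psi_0=\mathrm{Id},\qquad v=-\nabla N*\one_{D_t}.
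\end{equation}
Its solution is global and $|D_t|=e^{-t}|D_0|$. The blow-up of \eqref{agg} is described by the limit of $e^t\one_{D_t}$ as $t\to\infty$.

On bounded time intervals, the $C^{1+s}$ regularity of the boundary persists by a theorem of Bertozzi, Garnett, Laurent and Verdera \cite{BGLV}. Cantero and Maga\~na \cite{CM} recently obtained the same for planar $C^2$ boundaries. Less is known about the limit. A disc shrinks to a point, an ellipse collapses onto a segment, and the simulations of \cite{BLL} suggest concentration on a skeleton of codimension one. The one-dimensional problem is treated in \cite{CO}.

The work closest to ours is that of Hmidi and Li \cite{HL}, on symmetric planar patches $\{|z|<f(x)\}$ with $f$ compactly supported. They proved local well-posedness when $f_0'$ lies in a H\"older space or in the critical Dini space. When $f_0'$ is small in a H\"older space, they proved global existence and collapse onto a union of segments. They left open global existence in the Dini space, as well as damping in the norm of the resolution space. They also expected the limit profile to be as regular as the graph, and large graphs to break down.

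Our purpose is to settle these four points in every dimension, and to remove the symmetry from the global existence and collapse theorems. The results are stated in Section \ref{S2}. Section \ref{S3} collects some linear tools, and Section \ref{S4} contains the local theory and the estimates of the source terms. Global existence is proved in Section \ref{S5} and the collapse is described in Section \ref{S6}. Section \ref{S7} deals with the exact regularity of the profile, and Section \ref{S8} with large data.

\section{Graph formulation and main results}\label{S2}

Let $n=d-1$ and write $X=(x,z)\in\R^n\times\R$. We consider domains
$$D=\{(x,z):\ f_-(x)<z<f_+(x)\},$$
where $f_-\le f_+$ are $C^1$ functions on $\R^n$ which agree outside a compact set. We put
$$h=f_+-f_-,\qquad g_\pm=\nabla f_\pm,\qquad w=\nabla h,\qquad \nu_\pm=(-g_\pm,1),$$
and $X_\pm=(x,f_\pm(x))$, $Y_\pm=(y,f_\pm(y))$. The two graphs are carried by the flow when
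\begin{equation}\label{graph}
\partial_tf_\pm(t,x)=v(t,X_\pm)\cdot\nu_\pm(t,x).
\end{equation}
For $d=2$ and $f_-=-f_+$ this is the model of \cite{HL}. We denote by $u_\pm(t,x)\in\R^n$ the horizontal part of $v(t,X_\pm)$ and by $\psi_\pm$ the flow of $u_\pm$. The Dini norm and the H\"older seminorm are
$$\|G\|_\star=\|G\|_\infty+\int_0^1\omega_G(r)\frac{dr}r,\qquad [G]_s=\sup_{r>0}\frac{\omega_G(r)}{r^s},\qquad\text{where }\ \omega_G(r)=\sup_{|x-y|\le r}|G(x)-G(y)|.$$
Since \eqref{patch} is invariant under dilations, we may normalize the support of the initial thickness $h_0$.

\begin{theorem}\label{A}
Let $d\ge2$. There are $\eps_*,C>0$, depending only on $d$, with the following property. Let $f_{0,-}\le f_{0,+}$ be such that $h_0\not\equiv0$ is supported in the unit ball and
$$\eps_0:=\max_\pm\|\nabla f_{0,\pm}\|_\star\le\eps_*.$$
\begin{enumerate}
\item For all $t\ge0$, the flow $\Psi_t$ maps the graphs of $f_{0,\pm}$ onto the graphs of functions $f_\pm(t)$, and
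$$\|\nabla f_\pm(t)\|_\star\le C\eps_0,\qquad \|\nabla h(t)\|_\star\le C\eps_0e^{-3t/8},\qquad \|\nabla h(t)\|_\infty\le Ce^{-t/2}.$$
\item The flow $\psi_+(t)$ converges uniformly to a bi-Lipschitz homeomorphism $\psi_\infty$. There are a function $f_\infty$ with $\|\nabla f_\infty\|_\star\le C\eps_0$ and a profile $\Phi\in C^{1/2}(\R^n)$ such that
$$\|f_\pm(t)-f_\infty\|_\infty\le Ce^{-t},\qquad \|e^th(t)-\Phi\|_\infty\le Ce^{-t/2},\qquad \tfrac12h_0\le\Phi\circ\psi_\infty\le2h_0 .$$
\item The measures $e^t\one_{D_t}dX$ converge weakly to the image of $\Phi\,dx$ under $x\mapsto(x,f_\infty(x))$. The support $D_\infty$ of the limit is bi-Lipschitz equivalent to $\supp h_0$, and its Hausdorff distance to $D_t$ is at most $Ce^{-t}$.
\end{enumerate}
\end{theorem}

The second result concerns symmetric patches. We write $\mathcal C^\sigma=B^\sigma_{\infty,\infty}$. This is the H\"older space $C^\sigma$ when $\sigma$ is not an integer, and the Zygmund class when $\sigma=1$.

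\begin{theorem}\label{B}
In Theorem \ref{A}, assume also that $f_{0,-}=-f_{0,+}$ and that $\nabla h_0\in C^s$ for some $s\in(0,1)$. No smallness is required in $C^s$.
\begin{enumerate}
\item We have $[\nabla h(t)]_s\le C(d,s)\,e^{-t/2}[\nabla h_0]_s$ and $\Phi\in\mathcal C^{s+1/2}$. As $t\to\infty$, the norm $\|\nabla h(t)\|_\infty$ is $O(e^{-(s+1/2)t})$ if $s<\frac12$, $O(te^{-t})$ if $s=\frac12$, and $O(e^{-t})$ if $s>\frac12$.
\item Suppose that $h_0(a_0)>0$ and that there is no $s'>s$ for which $\nabla h_0$ is $C^{s'}$ near $a_0$. Let $\sigma>s+\frac12$. Then $\Phi$ is not $C^\sigma$ in any neighborhood of $\psi_\infty(a_0)$, and $e^{\sigma t}\|\nabla h(t)\|_\infty$ is unbounded.
\end{enumerate}
\end{theorem}

Some smallness is necessary in these statements.

\begin{proposition}\label{C}
There is a nonnegative $f_0\in C_c^\infty(\R^n)$ such that the patch issued from $\{|z|<f_0(x)\}$ is not, at time $t=1$, the region between two graphs over $\R^n$.
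\end{proposition}

\begin{remarks}
(1) Theorem \ref{B}(2) applies to $h_0=\delta\zeta(x)(1+|x_1|^{1+s})$, where $\zeta$ is a smooth bump equal to $1$ near $0$ and $\delta$ is small. Taking $s$ small shows that none of the three exponents $\frac12$ in Theorem \ref{A} can be increased. We do not claim that $\frac38$ is optimal.

(2) Theorem \ref{B} disproves the expectation $\Phi\in C^{1+s}$ of \cite[Remark 2.3]{HL}; we refer to the arXiv version throughout. It also shows that two assertions of \cite[Theorems 2.1 and 2.2]{HL} fail for $s<\frac12$, namely $\|f'(t)\|_\infty\le Ce^{-t}$ and $\Phi\in C^\alpha$ for all $\alpha<1$. In the proof of Proposition 7.2 there, the linear source term $L$ is omitted when Gronwall's lemma is applied to $e^t\|f'(t)\|_\infty$. This is the term which causes the loss. We use no estimate from \cite{HL}.

(3) Theorem \ref{B} is proved only for symmetric patches. Without symmetry we obtain the endpoint given by Theorem \ref{A}.
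\end{remarks}

Let us describe the mechanism. Let $P_\ell(x)=2c_d\,\ell(|x|^2+\ell^2)^{-d/2}$ be the Poisson kernel. We use the same symbol for convolution with it, with $P_0=\mathrm{Id}$, and we write $P_hG(x)=(P_{h(x)}G)(x)$. The slopes satisfy
\begin{equation}\label{slope}
(\partial_t+u_\pm\cdot\nabla)g_\pm=F_\pm=\tfrac12\big(P_hg_\mp-g_\pm\big)+R_\pm ,
\end{equation}
where $R_\pm$ is of higher order. If we drop $u_\pm$ and $R_\pm$ and take $h=h_0e^{-t}$ constant in space, we find $\partial_t\widehat w=-\frac12(1+e^{-h|\xi|})\widehat w$. A mode is thus damped at the rate $\frac12$, and not $1$, as long as its wavelength is smaller than the thickness. (The rate $\frac12$ also appears in the curvature equation of \cite{CM}.) Consequently $e^t\widehat w$ is amplified by a factor comparable to $(1+h_0|\xi|)^{1/2}$.

In the critical space no regularity is available for interpolation, and without symmetry the slopes do not decay at all. We shall instead prove the decay of a quantity $E$ which measures $w$, together with the oscillation of $g_\pm$ at the scale of the local thickness. The main nonlinear estimate bounds $R_\pm$ by a small multiple of $E$. The sharp rate is then reached in a frame adapted to the tangent plane, where the errors are superlinear in $E$.

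\section{Moduli of continuity and Poisson operators}\label{S3}

Until the end of Section \ref{S6}, the constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $d$ and on the exponent $\beta$ below.

Let $\beta\in[\frac14,1)$. A \emph{$\beta$-modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$, constant on $[1,\infty)$, such that $\omega(r)r^{-\beta}$ is nonincreasing and
$$\eps:=\int_0^1\omega(r)\frac{dr}r<\infty .$$
Then $\omega\le\eps$ and $r\int_r^\infty\omega(\rho)\rho^{-2}d\rho\lesssim\omega(r)$. In the spirit of frequency envelopes \cite{Tao}, the \emph{$\beta$-envelope} of a Dini function $G\not\equiv0$ is
$$\omega(r)=\max\Big\{2\|G\|_\infty\min(1,r)^\beta,\ \sup_{0<\rho\le1}\min(1,r/\rho)^\beta\omega_G(\rho)\Big\}.$$
It is a $\beta$-modulus, $\omega\geq\omega_G$, and $\omega(r)\le2\|G\|_{C^s}\min(1,r)^s$ if $s\le\beta$. Since $\omega_G$ is subadditive, the supremum is at most $C\int_{r/2}^1(r/\rho)^\beta\omega_G(\rho)\frac{d\rho}\rho$ for $r\le1$. Fubini's theorem then gives $\eps\approx\|G\|_\star$, uniformly in $\beta$.

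We fix $\gamma=\frac25$. For a function $h\ge0$ we set
$$[G]_\omega=\sup_{x\ne y}\frac{|G(x)-G(y)|}{\omega(|x-y|)},\qquad
\langle G\rangle_h=\sup_{x\neq y,\ h(x)>0}\frac{|G(x)-G(y)|}{(1+|x-y|/h(x))^\gamma\,\omega(|x-y|)}.$$
The second seminorm is nondecreasing in $h$ and is bounded by the first.

\begin{lemma}\label{scale}
Let $h\ge0$ be $1$-Lipschitz. Let $\Theta$ vanish on $\{h=0\}$, be $C^1$ on $\{h>0\}$, and satisfy $|\Theta|+h|\nabla\Theta|\le\omega(h)$ there. Then $[\Theta]_\omega\le4$.
\end{lemma}

\begin{proof}
Let $r=|x-x'|$ and $h(x)\ge h(x')$. If $h(x)\le2r$, both values of $\Theta$ are bounded by $\omega(2r)$. Otherwise $h\ge r$ on $[x,x']$, and so $|\nabla\Theta|\le\omega(r)/r$ on this segment.
\end{proof}

\begin{lemma}\label{Q}
Let $\beta=\frac14$ and $\eps\le\frac1{10}$. Let $h\ge0$ be $2\eps$-Lipschitz, let $G$ be bounded and continuous, and put $Q_\lambda=P_{\lambda h}$ for $\lambda\ge0$.
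\begin{enumerate}
\item $[Q_\lambda G]_\omega\lesssim(1+\lambda)[G]_\omega$.
\item If $h(a)>0$, $r=|a-a'|>0$ and $\vartheta=r/h(a)$, then
$$|Q_\lambda G(a)-Q_\lambda G(a')|\lesssim(1+\lambda)^2(1+\vartheta)^\gamma\min(1,\vartheta/\lambda)^{3/4}\,\omega(r)\langle G\rangle_h .$$
\item $[Q_1G-G]_\omega\lesssim\langle G\rangle_h$. Also $[G\circ\chi-G]_\omega\lesssim\langle G\rangle_h$ if $\chi$ is $2$-Lipschitz and $|\chi-\mathrm{Id}|\le h/2$.
\item If $\lambda\ge\lambda_0>0$ and $0<\lambda'\le1$, then $[Q_\lambda Q_{\lambda'}G-Q_{\lambda+\lambda'}G]_\omega\le C(\lambda_0)\,\eps^{1/8}(1+\lambda)\langle G\rangle_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf(1)} Write $Q_\lambda G(a)=\int P_1(b)G(a+\lambda h(a)b)\,db$ and use $\omega(r+\lambda|b|r)\le(1+\lambda|b|)^{1/4}\omega(r)$.

For the other points let $\langle G\rangle_h\le1$, fix $a$ with $h_a=h(a)>0$, and put $U(b,\ell)=P_\ell G(b)$ and $\Omega(r)=(1+r/h_a)^\gamma\omega(r)$. Since $\Omega$ increases, $\Omega(r)r^{-3/4}$ decreases and $\ell|\nabla_{x,\ell}P_\ell|\lesssim P_\ell$, we have
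\begin{equation}\label{U}
|U(b,\ell)-G(a)|+\ell|\nabla_{b,\ell}U(b,\ell)|\lesssim\Omega(|a-b|+\ell).
\end{equation}

{\bf(2)} If $2\vartheta\ge\min(1,\lambda)$, both values are within $C(1+\lambda)\Omega(r)$ of $G(a)$, and $\vartheta/\lambda\gtrsim(1+\lambda)^{-1}$. Otherwise $h\approx h_a$ on $[a,a']$, and on this segment
$$r|\nabla Q_\lambda G|\lesssim(1+\lambda)\frac\vartheta\lambda\,\Omega(\lambda h_a)\le(1+\lambda)^2(\vartheta/\lambda)^{3/4}\omega(r).$$

{\bf(3)} Both differences are $O(\omega(h))$ pointwise, which suffices when $|a-a'|\ge\max(h(a),h(a'))$. If $|a-a'|<h(a)$, the increment of each of $Q_1G$, $G\circ\chi$ and $G$ is $O(\omega(|a-a'|))$.

{\bf(4)} The difference vanishes on $\{h=0\}$, and at $a$ it equals
$$\Theta(a)=\int P_{\lambda h(a)}(a-b)\big[U(b,\lambda'h(b))-U(b,\lambda'h(a))\big]db .$$
Put $\Lambda=|a-b|+h_a$. By \eqref{U}, the bracket is bounded by a multiple of
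$$\Omega(\Lambda)\min(1,\eps\Lambda/h_a)\lesssim\eps^{1/8}(\Lambda/h_a)^{7/8}\omega(h_a).$$
Thus $|\Theta(a)|\lesssim\eps^{1/8}(1+\lambda)\omega(h_a)$. Differentiating the kernel in $a$ costs a factor $C(\lambda_0)/h_a$. Differentiating the bracket produces $-\lambda'\nabla h(a)\,\partial_\ell U(a,(\lambda+\lambda')h_a)$, which is $O(\eps(1+\lambda)\omega(h_a)/h_a)$. We conclude by Lemma \ref{scale}.
\end{proof}

The linear evolution will be a superposition of Poisson operators, weighted by the following measures on $[0,\infty)$:
$$K^\pm_t=e^{-t/2}\exp_*\big(\pm\tfrac12\mu_t\big),\qquad \mu_t=\int_0^t\delta_{e^{-\tau}}\,d\tau=\one_{[e^{-t},1]}(\lambda)\frac{d\lambda}\lambda .$$
Here $\exp_*$ is the convolution exponential. The triangle inequality only bounds the total variation of $K_t^-$ by $1$. The damping comes from a cancellation, which we capture by the classical argument for the positivity of Dickman's function \cite[Chapter III.5]{Ten}.

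\begin{lemma}\label{K}
For $t,\vartheta>0$ we have
$$\int(1+\lambda)\,|K_t^-|(d\lambda)\le6e^{-t/2},\qquad \int(1+\lambda)^2\min(1,\vartheta/\lambda)^{3/4}K_t^+(d\lambda)\lesssim\min(1,\vartheta+e^{-t})^{1/2}.$$
\end{lemma}

\begin{proof}
Let $a=e^{-t}$, $M=\exp_*(-\frac12\mu_t)$ and $m(\lambda)=M([0,\lambda])$. The function $m$ is absolutely continuous and equals $1$ on $[0,a]$. Multiplication by $\lambda$ is a derivation for the convolution, so
\begin{equation}\label{der}
\lambda M=-\tfrac12\one_{[a,1]}*M .
\end{equation}
On $[a,1]$ this reads $\lambda m'(\lambda)=-\frac12m(\lambda-a)$, which integrates to
$$\lambda m(\lambda)=\frac12\int_0^{\lambda-a}m+\int_{\lambda-a}^\lambda m .$$
Hence $m$ has no first zero in $[0,1]$. It is therefore positive and nonincreasing there, and $|M|([0,1])\le2$. By \eqref{der}, $\int\lambda\,d|M|\le\frac12\|M\|$. Thus $\|M\|\le2+\frac12\|M\|$, and the first bound follows.

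The measure $K_t^+$ is the law of the sum of the points of a Poisson process of intensity $\mu_t/2$. Its second moment is at most $1$. For $\lambda\le1$, the mass $K_t^+([0,\lambda])$ is at most the probability that no point exceeds $\lambda$, which is $\max(\lambda,e^{-t})^{1/2}$. Summing over $[0,\vartheta]$, the dyadic intervals between $\vartheta$ and $1$, and $[1,\infty)$ gives the second bound.
\end{proof}

\section{Local theory and estimates of the source terms}\label{S4}

The reflection $z\mapsto-z$ exchanges the two graphs, so we write the formulas for the upper one.

\subsection{The velocity and local existence}
Assume that $\|g_\pm\|_{C^s}\le A$ for some $s\in(0,1)$ and that $\supp h\subset B(0,A)$. By the divergence theorem,
$$v(X)=\sum_\pm\pm\int N(X-Y_\pm)\nu_\pm(y)\,dy .$$
The two integrands cancel outside $\supp h$, so a smooth cut-off may be inserted in both. We recall the classical Schauder estimate \cite{Mi}: the single layer potential of a compactly supported density $\varphi\in C^s$ on a $C^{1+s}$ graph is continuous, and its gradient is $C^s$ up to the graph on either side. The norm of the gradient is at most $C\|\varphi\|_{C^s}$, where $C$ depends on $d$, $s$, the size of the support and the $C^s$ norm of the slope. In particular $v$ is Lipschitz.

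Let $S(X)$ be the $d\times n$ matrix with columns $(\partial_j+\partial_jf_+(x)\partial_z)v(X)$. Since $\nabla v$ is symmetric,
\begin{equation}\label{S}
S(X)=\int\big[\nabla N(X-Y_+)-\nabla N(X-Y_-)\big]\otimes\big(g_+(x)-g_+(y)\big)dy-\int\nabla N(X-Y_-)\otimes w(y)\,dy .
\end{equation}
These integrals also converge absolutely at $X=X_+$, because $w(x)=0$ when $h(x)=0$. Dominated convergence gives $\nabla_x[v(X_+)]=S(X_+)$. Differentiating \eqref{graph}, we obtain \eqref{slope} along the characteristics, with
\begin{equation}\label{F}
F_+(x)=S(X_+)^T\nu_+(x).
\end{equation}
The second equality in \eqref{slope} is the definition of $R_\pm$.

Inside $D$ we have $\operatorname{div}v=-1$, hence $\partial_zv\cdot\nu_+=-1-\sum_{j\le n}S_{jj}$. Subtracting the two equations \eqref{graph} yields
\begin{equation}\label{h}
(\partial_t+u_-\cdot\nabla)h=-(1+\overline S)h,\qquad \overline S(x)=\int_0^1\sum_{j\le n}S_{jj}\big(x,f_-(x)+\lambda h(x)\big)d\lambda .
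\end{equation}
The Schauder estimate gives
\begin{equation}\label{Sch}
\|\nabla_x[v(X_\pm)]\|_{C^s}+\|\overline S\|_{C^s}\le C(d,s,A)\max_\pm\|g_\pm\|_{C^s}.
\end{equation}

\begin{lemma}\label{local}
If the initial graphs satisfy the above bounds, there is $T=T(d,s,A)>0$ such that, for $t\le T$, their images under $\Psi_t$ are graphs satisfying the same bounds with $2A$.
\end{lemma}

\begin{proof}
For small $\tau$, the map $\mathrm{Id}+\tau v$ is a homeomorphism of $\R^d$. By \eqref{Sch}, it sends the graphs to two ordered graphs which satisfy the bounds with $A+C(d,s,A)\tau$. Iterate, recomputing $v$ at each step. The bound stays below $2A$ on a time interval independent of $\tau$. The resulting Euler polygons are uniformly bi-Lipschitz in space and Lipschitz in time. Along a sequence $\tau\to0$ they converge, together with the graphs and hence with the velocities. The limit solves \eqref{patch}, whose solution is unique.
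\end{proof}

We shall also use the following standard stability property: if $D_0^j\to D_0$ in measure inside a fixed ball, then $\Psi^j\to\Psi$ uniformly on bounded time intervals. Indeed, the velocities are uniformly bounded and uniformly log-Lipschitz. They converge uniformly along any subsequence for which the densities converge weakly, and the limit is identified by the uniqueness theorem of \cite{BLL}.

\subsection{Admissible pairs}
Fix a $\beta$-modulus $\omega$ with $\eps\le\frac1{10}$, and let $B=\overline B(0,2)$. A pair $f_-\le f_+$ with H\"older continuous slopes is \emph{admissible} if
$$\supp h\subset B,\qquad \|g_\pm\|_\infty\le\eps,\qquad [g_\pm]_\omega\le1 .$$
For such a pair we define
$$E=[w]_\omega+\langle g_+\rangle_h+\langle g_-\rangle_h\le4 .$$
Note that $\|w\|_\infty\le E\omega(1)$, $\|w\|_\star\le2\eps E$ and $h\le4\eps$. Given $x$ and $y$, we write
$$\rho=|x-y|,\qquad \Lambda=\rho+h(x),\qquad \theta=h(x)/\Lambda,\qquad\theta_\eps=\min(\eps,\theta),$$
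and we let $o$ be the larger of the oscillations of $g_+$ and $g_-$ on $\overline B(x,\rho)$. Then
\begin{equation}\label{o}
o\lesssim\omega(\rho),\qquad\theta^\gamma o\lesssim E\omega(\rho).
\end{equation}
Moreover, for $\frac12\le\alpha\le1$,
\begin{equation}\label{int}
\int_B\omega(\rho)\rho^{-n}dy\lesssim\eps,\qquad \int\theta_\eps^\alpha\Lambda^{-n}dy\lesssim\int_0^1\min(\eps,\theta)^\alpha\frac{d\theta}\theta\lesssim\eps^\alpha\log\frac1\eps .
\end{equation}
As in \cite[Lemma 4.1]{HL}, the sign of $h$ controls its gradient.

\begin{lemma}\label{pos}
For an admissible pair the following hold.
\begin{enumerate}
\item $h(y)\le2h(x)+2E\rho\,\omega(\rho)$ and $|w(x)|+|w(y)|\lesssim\theta_\eps+E\omega(\rho)$.
\item $|w|\log(1/h)\lesssim\eps^{1/2}$ on $\{h>0\}$.
\item If $r=|x-x'|$ and $|w(x)|>2E\omega(r)$, then $|w(x)|\,|h(x)-h(x')|\le6E\omega(r)h(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
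Expanding $h\ge0$ from $x$ in the direction $-w(x)$ gives
\begin{equation}\label{Gl}
|w(x)|\le h(x)/r+E\omega(r)\qquad\text{for all }r>0 .
\end{equation}
Together with $|w|\le2\eps$, this yields (1). Integrating the same two bounds against $dr/r$ over $[h(x),1]$ yields (2). For (3), take $r_*=2h(x)/|w(x)|$ in \eqref{Gl}. Then $|w(x)|\le2E\omega(r_*)$, so $r_*>r$ and
$$\frac{r|w(x)|^2}{h(x)}=\frac{2r|w(x)|}{r_*}\le4E\,\frac r{r_*}\,\omega(r_*)\le4E\omega(r).$$
It remains to note that $|h(x)-h(x')|\le\frac32r|w(x)|$.
\end{proof}

\begin{lemma}\label{strain}
For an admissible pair, any $X=(x,z)$, any $r>0$ and any $\varphi$ supported in $B$,
\begin{equation}\label{CZ}
\Big|\int_{\rho>r}\nabla N(X-Y_-)\varphi(y)\,dy\Big|\lesssim\|\varphi\|_\star .
\end{equation}
Moreover,
\begin{equation}\label{str}
|\nabla u_\pm|+|F_\pm|+|\overline S|\lesssim\eps E,\qquad |u_+-u_-|\lesssim h\,(|g_+|+\eps E),
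\end{equation}
and an admissible solution satisfies $|(\partial_t+u_\pm\cdot\nabla)h+h|\lesssim\eps Eh$.
\end{lemma}

\begin{proof}
In \eqref{CZ} the region $\rho>1$ contributes $O(\|\varphi\|_\infty)$. On $r<\rho<1$, replace $\varphi(y)$ by $\varphi(x)$ and $f_-$ by its tangent plane at $x$. The error is $O(\|\varphi\|_\star)$. The new kernel is $\nabla N(x-y,\ell+g_-(x)\cdot(x-y))$, with $\ell=z-f_-(x)$. Its even part in $x-y$ is $O(|\ell|(\rho+|\ell|)^{-d})$, and this proves \eqref{CZ}.

The second integral in \eqref{S} is therefore $O(\eps E)$. In the first one, the bracket is bounded by a multiple of
$$\min(1,h(y)/\rho)\,\rho^{-n}\lesssim(\theta+E)\rho^{-n}\one_B(y).$$
By \eqref{o} and \eqref{int}, this integral is $O(\eps E)$ too. The first part of \eqref{str} follows.

Inside $D$, the matrix $\nabla v$ is symmetric, has trace $-1$, and is $O(\eps E)$ on $\nu_+^\perp$. Hence $\nabla v=-|\nu_+|^{-2}\nu_+\otimes\nu_++O(\eps E)$, and integration in $z$ bounds $u_+-u_-$. The last assertion now follows from \eqref{h} and $|w|\le\eps E$.
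\end{proof}

\subsection{The nonlinear remainder}

\begin{proposition}\label{R}
For an admissible pair,
\begin{equation}\label{R1}
[R_\pm]_\omega\lesssim\eps^{1/2}E,\qquad \|R_\pm\|_\infty\lesssim\eps^2\log(1/\eps).
\end{equation}
If $0<r=|x-x'|\le h(x)$, then also
\begin{equation}\label{R2}
|R_+(x)-R_+(x')|\lesssim\eps^{1/2}\max_\pm|g_\pm(x)-g_\pm(x')|+\frac{\eps^2r}{h(x)}+\int_0^\infty\omega(\rho)^2\min(1,r/\rho)\frac{d\rho}\rho .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: decomposition.} Put $Z_\pm=X_+-Y_\pm$ and $Z_0=(x-y,h(x))$, so that $|Z_+|\approx\rho$ and $|Z_-|\approx|Z_0|\approx\Lambda$. For $p=(p_+,p_-)\in\R^n\times\R^n$ define
$$m=f_+(x)-f_+(y)-p_+\cdot(x-y),\qquad k=h(y)|Z_-|^{-d}-h(x)|Z_0|^{-d},$$
and $\cG(x,y;p)=\cG_1-\cG_2-\cG_3$, where
$$\cG_1=m\big(|Z_+|^{-d}-|Z_-|^{-d}\big)(p_+-g_+(y)),\qquad \cG_2=m|Z_-|^{-d}w(y),\qquad\cG_3=k\,(p_--g_-(y)).$$
Write $g=(g_+,g_-)$. For $p=g(x)$ we have $Z_+\cdot\nu_+(x)=m$ and $Z_-\cdot\nu_+(x)=m+h(y)$. Hence \eqref{S} and \eqref{F} give
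\begin{equation}\label{dec}
c_d^{-1}R_+(x)=\int\cG(x,y;g(x))\,dy-w(x)J(x),\qquad J(x)=\int k\,dy .
\end{equation}

{\bf Step 2: pointwise bounds.} Let $p\in g(\overline B(x,\rho))$, and keep $p$ fixed when differentiating. Then $|m|+\rho|\nabla_xm|\lesssim\rho\,o$. Since $Z_--Z_+=(0,h(y))$, Lemma \ref{pos}(1) gives
$$|\cG_1|+\rho|\nabla_x\cG_1|\lesssim o^2\min(1,h(y)/\rho)\rho^{-n}\lesssim o^2(\theta+E)\rho^{-n}\one_B(y).$$
Next, write
\begin{equation}\label{k}
k=(h(y)-h(x))|Z_-|^{-d}+h(x)\big(|Z_-|^{-d}-|Z_0|^{-d}\big),\qquad Z_--Z_0=(0,f_-(x)-f_-(y)).
\end{equation}
With $q=(\theta_\eps+E\omega(\rho)\one_B(y))\Lambda^{-n}$ and $q'=(\theta_\eps+\eps E)\Lambda^{-d}$, the same lemma gives
$$|k|\lesssim q,\quad|\nabla_xk|\lesssim q',\qquad |\cG_2|+|\cG_3|\lesssim o\,q,\quad|\nabla_x\cG_2|+|\nabla_x\cG_3|\lesssim o\,q' .$$
By \eqref{int}, $|J|\lesssim\int q\,dy\lesssim\eps\log(1/\eps)$, and the $L^\infty$ bound in \eqref{R1} follows. Using \eqref{o}, we also get
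\begin{equation}\label{G}
|\cG|\lesssim E\omega(\rho)\,b,\qquad|\nabla_x\cG|\lesssim\eps^{1/2}E\omega(\rho)\rho^{-d},
\end{equation}
where $b=\theta_\eps^{3/5}\Lambda^{-n}+\omega(\rho)\rho^{-n}\one_B(y)$ satisfies $\int b\,dy\lesssim\eps^{1/2}$.

{\bf Step 3: the integral of $\cG$.} Let $r=|x-x'|$. By \eqref{G}, the region $|y-x|\le2r$ contributes $O(\eps^{1/2}E\omega(r))$ to the integral in \eqref{dec}, both at $x$ and at $x'$. On the complement, first move $x'$ to $x$ while keeping $p=g(x')$. By \eqref{G}, this costs
$$C\eps^{1/2}E\,r\int_r^\infty\omega(\rho)\rho^{-2}d\rho\lesssim\eps^{1/2}E\omega(r).$$
Then move $p$ from $g(x')$ to $g(x)$, and let $\delta=\max_\pm|g_\pm(x)-g_\pm(x')|\le\omega(r)$.
\begin{itemize}
\item The integral of $\cG_1$ changes by at most $C\delta\int_Bo\,(\theta+E)\rho^{-n}dy\lesssim\delta\eps E$.
\item The integral of $\cG_2$ changes by at most $C\delta\,|\int_{\rho>2r}|Z_-|^{-d}(x-y)\otimes w(y)\,dy|\lesssim\delta\eps E$, by \eqref{CZ}.
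\item The integral of $\cG_3$ changes by at most $C\int_{\rho>2r}\delta q\,dy$. In this region $\theta^\gamma\delta\le E\omega(r)$, so $\delta q\lesssim E\omega(r)b$.
\end{itemize}
All three changes are $O(\eps^{1/2}E\omega(r))$.

{\bf Step 4: the term $wJ$.} As $|J|\lesssim\eps^{1/2}$, we only need to bound $|w(x)||J(x)-J(x')|$, and we may assume $|w(x)|>12E\omega(r)$. Then $r<1$, and $|h(x)-h(x')|\le h(x)/2$ by Lemma \ref{pos}(3). With $y=x+\xi$, we have
$$k=\frac{\ell+A_1}{(|\xi|^2+(\ell-A_2)^2)^{d/2}}-\frac\ell{(|\xi|^2+\ell^2)^{d/2}},$$
where $\ell=h(x)$, $A_1=h(x+\xi)-h(x)$ and $A_2=f_-(x+\xi)-f_-(x)$. In the range $|A_i|\le2\eps|\xi|$,
$$|\partial_\ell k|\lesssim\eps\Lambda^{-d},\qquad|\partial_{A_1}k|\lesssim\Lambda^{-d},\qquad|\partial_{A_2}k|\lesssim|\ell+A_1|\Lambda^{-d-1}.$$
When $x$ is replaced by $x'$ at fixed $\xi$, $A_2$ varies by at most $\omega(r)|\xi|$ and $A_1$ by at most $E\omega(r)\min(|\xi|,2)$. We vary $A_2$ first, so that $\ell+A_1=h(y)$, and use $\int h(y)\Lambda^{-d}dy\lesssim1$. Then we vary $A_1$ and $\ell$. This gives
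$$|J(x)-J(x')|\lesssim\omega(r)+E\omega(r)\log\frac1{h(x)}+\eps\frac{|h(x)-h(x')|}{h(x)} .$$
After multiplication by $|w(x)|\le\eps E$, each term is $O(\eps^{1/2}E\omega(r))$ by Lemma \ref{pos}. This proves \eqref{R1}.

{\bf Step 5: proof of \eqref{R2}.} Now $h\approx h(x)$ on $[x,x']$. Step 2 also gives
$$|\cG|\lesssim\omega(\rho)^2\rho^{-n}+\eps^2\Lambda^{-n},\qquad|\nabla_x\cG|\lesssim\omega(\rho)^2\rho^{-d}+\eps^2\Lambda^{-d},\qquad|\nabla J|\lesssim\eps/h .$$
Repeat Step 3 with these bounds; the change of $p$ costs $O(\eps^{1/2}\delta)$. The increment of $wJ$ is $O(\eps^{1/2}\delta+\eps^2r/h(x))$.
\end{proof}

\section{Global well-posedness}\label{S5}

In this section and the next, $\beta=\frac14$ and $\eta(t)=e^{-3t/8}$.

\subsection{Damping over a fixed time}

\begin{proposition}\label{contr}
There is $C=C(d)$ and, for each $T>0$, there are $C_T,\eps_T>0$ such that the following holds. If $\eps\le\eps_T$ and the solution is admissible on $[0,t]$, with $t\le T$, then
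$$E(t)\le\big(Ce^{-\gamma t}+C_T\eps^{1/8}\big)E(0).$$
\end{proposition}

\begin{proof}
Lemma \ref{strain} and Gronwall's lemma give
\begin{equation}\label{fl}
|\nabla\psi_\pm-I|\le C_T\eps,\qquad|h\circ\psi_\pm-e^{-t}h_0|+|\psi_+-\psi_-|\le C_T\eps h_0 .
\end{equation}
Put $G_\pm=g_\pm\circ\psi_\pm$, $V^\pm=G_+\pm G_-$ and $\mathcal E=[V^-]_\omega+\langle V^+\rangle_{h_0}$, so that $\mathcal E(0)\le E(0)$. We have
$$w=V^-\circ\psi_+^{-1}+(g_-\circ\chi-g_-),\qquad\chi=\psi_-\circ\psi_+^{-1}.$$
For small $\eps_T$, \eqref{fl} and Lemma \ref{Q}(3) therefore yield, with a constant independent of $T$,
\begin{equation}\label{conv}
E(t)\lesssim[V^-(t)]_\omega+\langle V^+(t)\rangle_{e^{-t}h_0}\le\mathcal E(t).
\end{equation}

Let $Q_\lambda=P_{\lambda h_0}$. The function $\Theta=(P_hg_-)\circ\psi_+-Q_{e^{-t}}G_-$ vanishes on $\{h_0=0\}$. Elsewhere $\Theta(a)=\int\kappa(a,b)G_-(b)\,db$, with
$$\kappa(a,b)=P_{h(\psi_+(a))}\big(\psi_+(a)-\psi_-(b)\big)\det\nabla\psi_-(b)-P_{e^{-t}h_0(a)}(a-b).$$
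This kernel has zero integral in $b$. By \eqref{fl} and $|\nabla h|\le2\eps$,
$$|\kappa|+h_0(a)|\nabla_a\kappa|\le C_T\eps P_{h_0(a)}(a-b).$$
Hence $|\Theta|+h_0|\nabla\Theta|\le C_T\eps\langle G_-\rangle_{h_0}\omega(h_0)$. The same holds with the signs exchanged. Lemma \ref{scale}, Proposition \ref{R} and \eqref{conv} now turn \eqref{slope} into
$$\partial_tV^\pm=-\tfrac12V^\pm\pm\tfrac12Q_{e^{-t}}V^\pm+\cR^\pm,\qquad[\cR^\pm]_\omega\le C_T\eps^{1/2}\mathcal E .$$

Let $K^\pm_{\tau,t}$ be the image of $K^\pm_{t-\tau}$ under $\lambda\mapsto e^{-\tau}\lambda$. It is supported in $\{0\}\cup[e^{-T},\infty)$, and $\partial_\tau K^\pm_{\tau,t}=\frac12(\delta_0\mp\delta_{e^{-\tau}})*K^\pm_{\tau,t}$. Therefore
$$\frac d{d\tau}\int Q_\lambda V^\pm(\tau)\,K^\pm_{\tau,t}(d\lambda)=\int\Big[\pm\tfrac12\big(Q_\lambda Q_{e^{-\tau}}-Q_{\lambda+e^{-\tau}}\big)V^\pm+Q_\lambda\cR^\pm\Big]K^\pm_{\tau,t}(d\lambda).$$
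We integrate in $\tau$ and use Lemma \ref{Q}(1),(4) and Lemma \ref{K}:
\begin{equation}\label{par}
\Big[V^\pm(t)-\int Q_\lambda V^\pm(0)\,K_t^\pm(d\lambda)\Big]_\omega\le C_T\eps^{1/8}\sup_{[0,t]}\mathcal E .
\end{equation}
Call $V^\pm_{\rm lin}$ the integral in \eqref{par}. By Lemmas \ref{Q}(1) and \ref{K}, $[V^-_{\rm lin}]_\omega\lesssim e^{-t/2}E(0)$. By Lemmas \ref{Q}(2) and \ref{K}, with $\vartheta=|a-a'|/h_0(a)$,
$$\frac{|V^+_{\rm lin}(a)-V^+_{\rm lin}(a')|}{\omega(|a-a'|)}\lesssim(1+\vartheta)^\gamma\min(1,\vartheta+e^{-t})^{1/2}E(0)\lesssim(\vartheta+e^{-t})^\gamma E(0).$$
So $\langle V^+_{\rm lin}\rangle_{h_0}\lesssim E(0)$ and $\langle V^+_{\rm lin}\rangle_{e^{-t}h_0}\lesssim e^{-\gamma t}E(0)$. For small $\eps_T$, the first bound and \eqref{par} give $\sup\mathcal E\lesssim E(0)$. The second bound, \eqref{par} and \eqref{conv} then give the result.
\end{proof}

\subsection{Global a priori estimates}

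\begin{proposition}\label{glob}
Assume that $g_\pm(0)\in C^{1/4}$, that $h_0\not\equiv0$ is supported in $B(0,\frac32)$, and that $\eps_0=\max_\pm\|g_\pm(0)\|_\star$ is small in terms of $d$. Let $\omega_0$ be the $\frac14$-envelope of $g(0)$. There is $L=L(d)$ such that the solution is admissible at all times for $\omega=L\omega_0$. Moreover, $\eps\lesssim\eps_0$, $E(t)\lesssim\eta(t)$, and
\begin{equation}\label{flow}
|\nabla\psi_\pm(t)-I|\le\tfrac12,\qquad\tfrac12h_0\le e^th(t)\circ\psi_\pm(t)\le2h_0 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\gamma>\frac38$, we can fix $T$ and then take $\eps$ so small that the factor in Proposition \ref{contr} is at most $\eta(T)$ at time $T$. By iteration, $E(t)\lesssim\eta(t)E(0)\lesssim\eta(t)/L$ as long as the solution is admissible. Lemma \ref{strain} then gives \eqref{flow}.

Write $F_+=-\frac12w+\frac12(P_hg_--g_-)+R_+$. Lemma \ref{Q}(3) and Proposition \ref{R} show that $[F_\pm]_\omega\lesssim E$, and $|F_\pm|\lesssim\eps E$ by \eqref{str}. Integrating along the characteristics, we get
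$$[g_\pm(t)]_\omega\le C/L,\qquad\|g_\pm(t)\|_\infty\le C\eps/L,$$
with $C=C(d)$. We choose $L=2C$, and then $\eps_0$ small. Since $\|v\|_\infty\lesssim|D_t|^{1/d}\lesssim(\eps e^{-t})^{1/d}$, the support of $h$ stays in $B(0,\frac74)$. Thus the three admissibility conditions hold with a fixed margin.

Finally, $\omega(r)$ is comparable to $\min(1,r)^{1/4}$, with constants depending on the datum. So the $C^{1/4}$ norm of $g_\pm$ stays bounded, and Lemma \ref{local} extends the graphs past any finite time up to which they are admissible. By \eqref{Sch}, $\nabla u_\pm$ and $F_\pm$ are bounded in $C^{1/4}$ on the extension, so the margin keeps the solution admissible a little longer.
\end{proof}

\section{Sharp decay and collapse to a singular measure}\label{S6}

We consider a solution given by Proposition \ref{glob}, with $\supp h_0\subset B(0,\frac54)$. None of the constants depends on its H\"older norm.

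\subsection{The optimal rate}

\begin{lemma}\label{super}
We have $|R_\pm(t,x)|\lesssim\eta(t)^{3/2}+\eta(t)|g_\pm(t,x)|$.
\end{lemma}

\begin{proof}
Lemma \ref{pos}(1) at time $0$ and \eqref{flow} give
\begin{equation}\label{hy}
h(y)\lesssim h(x)+e^{-t}\rho\,\omega(\rho)\one_B(y).
\end{equation}
Since $|w|\lesssim\eta$, it follows that $|h(y)-h(x)|\lesssim(\eta\Lambda h(x))^{1/2}+e^{-t}\rho\,\omega(\rho)\one_B(y)$. Using \eqref{o} and $\gamma+\frac12<1$, we deduce
$$\mathcal I:=\int(o+\eta)\,|h(y)-h(x)|\,\Lambda^{-d}dy\lesssim\eta^{3/2}+e^{-t}\lesssim\eta^{3/2}.$$
We now estimate the terms of \eqref{dec}. By \eqref{o} and \eqref{hy},
$$\int|\cG_1|\,dy\lesssim\int_Bo^2(\theta+e^{-t})\rho^{-n}dy\lesssim\eta^2 .$$
In $\cG_2$ we write $w(y)=\nabla_y(h(y)-h(x))$ and integrate by parts. As $|\nabla_y(m|Z_-|^{-d})|\lesssim o\,\Lambda^{-d}$, we get $|\int\cG_2\,dy|\lesssim\mathcal I$.

The remaining terms add up to $-\int k\,(g_+(x)-g_-(y))\,dy$. Here $|g_+(x)-g_-(y)|\lesssim o+\eta$, and \eqref{k} gives
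$$|k|\lesssim\big(|h(y)-h(x)|+h(x)(|g_-(x)|+o)\big)\Lambda^{-d}.$$
By \eqref{o} and $2\gamma<1$, the integral is $O(\mathcal I+\eta|g_-(x)|+\eta^2)$. We conclude with $|g_+-g_-|\lesssim\eta$.
\end{proof}

\begin{proposition}\label{sharp}
If $h(t,x)>0$, then for all $y$
$$|g_+(t,x)-g_\pm(t,y)|\lesssim e^{-t/2}\Big(1+\frac{|x-y|}{h(t,x)}\Big)^{9/10}.$$
In particular $\|w(t)\|_\infty\lesssim e^{-t/2}$.
\end{proposition}

\begin{proof}
Fix $t$ and $x$. The left-hand side is comparable to the angle between the normals at $X_+$ and $Y_\pm$. The expression in parentheses is comparable to $1+|X_+-Y_\pm|/\operatorname{dist}(X_+,\operatorname{graph}f_-)$. So the statement is unaffected by a rotation of angle $O(\eps_0)$. The rotated initial graphs have slopes $O(\eps_0)$ in the Dini norm, and Proposition \ref{glob} applies to them after a reduction of $\eps_0$. Since \eqref{patch} is rotation invariant, we may assume $g_+(t,x)=0$.

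For $\tau\le t$, let $\chi_\pm(\tau,a)$ be the trajectory of $u_\pm$ with $\chi_\pm(t,a)=x+a$. Put
$$G_\pm=g_\pm\circ\chi_\pm,\qquad\ell=\ell(\tau)=e^{t-\tau}h(t,x),\qquad\eta=\eta(\tau),\qquad\{a\}=1+|a|/\ell(\tau).$$
We integrate the bounds of Lemma \ref{strain} backward from $t$. This gives first
$$|\nabla\chi_\pm-I|\lesssim\eps\eta,\qquad|h(\tau,\chi_\pm(\tau,0))-\ell|\lesssim\eps\eta\ell,\qquad|G_+(\tau,0)|\lesssim\eta,$$
and then $|\chi_+(\tau,0)-\chi_-(\tau,0)|\lesssim\eta\ell$. Since $E(\tau)\lesssim\eta$, it follows that at any point $a$
$$|h\circ\chi_\pm-\ell|+|\chi_+-\chi_-|\lesssim\eta\ell\{a\},\qquad|G_\pm|\lesssim\eta\{a\}^\gamma .$$
Both $(P_hg_\mp)\circ\chi_\pm$ and $P_\ell G_\mp$ are thus $O(\eta\{a\}^\gamma)$. When $\eta\{a\}$ is small, the first one is the integral of $G_\mp(b)$ against a kernel $(1+O(\eta\{a\}))P_\ell(a-b)$. In all cases their difference is $O(\eta\{a\}^\gamma\min(1,\eta\{a\}))$. With Lemma \ref{super}, we find that $V^\pm=G_+\pm G_-$ satisfy
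$$\partial_\tau V^\pm=-\tfrac12V^\pm\pm\tfrac12P_{\ell(\tau)}V^\pm+\cR^\pm,\qquad|\cR^\pm(\tau,a)|\lesssim e^{-9\tau/16}\{a\}^{9/10}.$$
The coefficients no longer depend on $a$, so
$$V^\pm(t)=\int P_{\lambda\ell(0)}V^\pm(0)\,K^\pm_t(d\lambda)+\int_0^t\!\!\int P_{\lambda\ell(\tau)}\cR^\pm(\tau)\,K^\pm_{t-\tau}(d\lambda)\,d\tau .$$
Suppose that $|H(b)|\le\{b\}^{9/10}$ for all $b$, and let $\vartheta=|a|/\ell(\tau)$. Then $|P_{\lambda\ell}H(a)|\lesssim(1+\lambda)(1+\vartheta)^{9/10}$, and $P_{\lambda\ell}H(a)-P_{\lambda\ell}H(0)$ obeys the same bound with the extra factor $\min(1,\vartheta/\lambda)$. Moreover,
$$(1+\vartheta)^{9/10}\min(1,\vartheta+e^{\tau-t})^{1/2}\lesssim e^{-(t-\tau)/2}\big(1+|a|/\ell(t)\big)^{9/10}.$$
Since $\frac9{16}>\frac12$, Lemma \ref{K} yields
$$|V^-(t,a)|+|V^+(t,a)-V^+(t,0)|\lesssim e^{-t/2}\big(1+|a|/\ell(t)\big)^{9/10}.$$
This proves the claim, because $V^+(t,0)=-V^-(t,0)$.
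\end{proof}

\subsection{Convergence of the normalized thickness}
Put $\phi=e^th\le1$. By \eqref{h} and Proposition \ref{sharp},
\begin{equation}\label{phi}
\partial_t\phi=-u_-\cdot\nabla\phi-\overline S\phi,\qquad\|\nabla\phi(t)\|_\infty\lesssim e^{t/2}.
\end{equation}
For $r\le1$, comparing $\phi(t)$ with $\phi(t')$, where $t'=\min(t,\log\frac1r)$, gives
\begin{equation}\label{mod}
\omega_{\phi(t)}(r)\lesssim r^{1/2}+\int_{t'}^t\|\partial_\tau\phi\|_\infty\,d\tau .
\end{equation}

We first bound $v(X)$. The part of $D_t$ with $|y-x|\le e^{-t}$ has volume $O(e^{-dt})$, so it contributes $O(e^{-t})$. In the rest we replace $\nabla N(X-Y)$ by $\nabla N(X-Y_-)$, with an error $C\int_{\rho>e^{-t}}h(y)^2\rho^{-d}dy\lesssim e^{-t}$. Hence
$$v(X)=-e^{-t}\int_{\rho>e^{-t}}\nabla N(X-Y_-)\phi(y)\,dy+O(e^{-t}).$$
In particular $\|v\|_\infty\lesssim(1+t)e^{-t}$. Then $\|\partial_t\phi\|_\infty\lesssim\eta$, and $\phi(t)$ is bounded in $C^{3/8}$ by \eqref{mod}. Now \eqref{CZ} improves the velocity bound to
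\begin{equation}\label{v}
\|v(t)\|_\infty\lesssim e^{-t}.
\end{equation}

We claim that
\begin{equation}\label{half}
[\phi(t)]_{1/2}\lesssim1,\qquad\|\partial_t\phi(t)\|_\infty\lesssim e^{-t/2}.
\end{equation}
Let $M=\sup_{t\le t_1}[\phi(t)]_{1/2}$, which is finite for finite $t_1$. We estimate $\overline S$ from \eqref{S}, at a time $t\le t_1$ and a point where $h(x)>0$. The average of $\int_{\rho<r}|\nabla N(X-Y_\pm)|\,dy$ over $z\in(f_-(x),f_+(x))$ is $O(\log(2+r/h(x)))$. By Proposition \ref{sharp}, the region $\rho<h(x)$ of the first integral in \eqref{S} thus contributes $O(e^{-t/2})$. By \eqref{hy}, the region $\rho>h(x)$ contributes at most
$$C\int_{\rho>h(x)}\big(h(x)+e^{-t}\rho\one_B(y)\big)\rho^{-d}\min\big(\omega(\rho),e^{-t/2}\theta^{-9/10}\big)dy\lesssim e^{-t/2}.$$
We cut the second integral at $r=Ae^{-t}$, with $A\ge1$. The inner part contributes $O(e^{-t/2}\log(2+A/\phi(x)))$. In the outer part we write $w=\nabla_y(h(y)-h(x))$ and integrate by parts, which gives $O([h]_{1/2}r^{-1/2})=O(e^{-t/2}MA^{-1/2})$. Multiplying by $\phi\le1$ and using \eqref{phi} and \eqref{v}, we obtain
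$$\|\partial_t\phi\|_\infty\lesssim e^{-t/2}\big(\log(2+A)+MA^{-1/2}\big).$$
By \eqref{mod}, $M\lesssim\log(2+A)+MA^{-1/2}$. A large $A=A(d)$ gives \eqref{half}.

\subsection{Proof of Theorem \ref{A}}
Mollify $f_{0,\pm}$ with a nonnegative kernel. This preserves their order, and it increases neither the Dini norm nor the envelope of the slopes. Propositions \ref{glob} and \ref{sharp}, \eqref{v} and \eqref{half} hold for the corresponding solutions with uniform constants. In particular the slopes are equicontinuous, and $\|w(t)\|_\star\le2\eps E(t)\lesssim\eps_0\eta(t)$.

By the stability property of Section \ref{S4}, the flows converge to $\Psi$. The graphs therefore converge locally in $C^1$ to the images of the initial graphs. This proves (1). The bounds \eqref{flow}, \eqref{v} and $[\phi]_{1/2}\lesssim1$ pass to the limit, and so do, for $t\geq\tau$,
$$\|f_\pm(t)-f_\pm(\tau)\|_\infty+\|\psi_+(t)-\psi_+(\tau)\|_\infty\lesssim e^{-\tau},\qquad\|\phi(t)-\phi(\tau)\|_\infty\lesssim e^{-\tau/2}.$$
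Since $h\le e^{-t}$, this gives (2). For continuous $\varphi$ we then have
$$e^t\int_{D_t}\varphi=\int\phi(t,x)\int_0^1\varphi\big(x,f_-+\lambda h\big)\,d\lambda\,dx\longrightarrow\int\Phi(x)\,\varphi(x,f_\infty(x))\,dx .$$
Finally, $\supp h(t)=\psi_+(t,\supp h_0)$ and $\supp\Phi=\psi_\infty(\supp h_0)$, which gives the rest of (3). \qed

\section{Loss of half a derivative}\label{S7}

We now prove Theorem \ref{B}, and constants may depend on $s$. By uniqueness the symmetry persists. Hence $g_\pm=\pm w/2$, $u_\pm=u$, $\psi_\pm=\psi$, and
\begin{equation}\label{w}
(\partial_t+u\cdot\nabla)w=-\tfrac12w-\tfrac12P_hw+2R_+ .
\end{equation}
We work on the maximal interval, given by Lemma \ref{local}, on which $w$ is locally bounded in $C^s$. At each time we apply Section \ref{S4} with $\omega$ equal to the $\beta$-envelope of $w(t)$, where $\beta=\max(s,\frac14)$. By Theorem \ref{A} the pair is admissible, and
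$$\eps=\eps(t)\approx\|w(t)\|_\star\lesssim\eps_0e^{-3t/8},\qquad\omega(r)\lesssim[w(t)]_s\min(1,r)^s .$$

\subsection{Damping in the H\"older norm}

\begin{lemma}\label{lift}
The harmonic extension $U(t,x,\ell)=P_\ell w(t)(x)$ satisfies
\begin{equation}\label{ext}
(\partial_t+u(x)\cdot\nabla_x)U(x,\ell)=-\tfrac12U(x,\ell)-\tfrac12U(x,\ell+h(x))+\cR(x,\ell),
\end{equation}
where $[\cR(\cdot,\ell)]_s\lesssim\eps^{s/2}[w]_s$ and $|\cR|\lesssim\eps^2\log(1/\eps)$, uniformly in $\ell\ge0$.
\end{lemma}

\begin{proof}
For $\ell=0$ this is \eqref{w} and \eqref{R1}. For $\ell>0$ we have $\cR=2P_\ell R_++\cR_1-\frac12\cR_2$, where
\begin{align*}
\cR_1&=\int\operatorname{div}_y\big[P_\ell(x-y)(u(y)-u(x))\big]w(y)\,dy,\\
\cR_2&=\int P_\ell(x-y)\big[U(y,h(y))-U(y,h(x))\big]dy .
\end{align*}
The term $P_\ell R_+$ is covered by \eqref{R1}. The kernel of $\cR_1$ has zero integral. It is $O(\eps P_\ell)$, and its $x$-gradient is $O(\eps P_\ell/\ell)$. The bracket in $\cR_2$ is $O([w]_s(\eps\rho)^s)$, and differentiating it in $x$ contributes at most $|w(x)||\partial_\ell U(x,\ell+h(x))|\lesssim\eps[w]_s\ell^{s-1}$. Thus
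$$|\cR_i|+\ell|\nabla_x\cR_i|\lesssim\eps^s[w]_s\,\ell^s,\qquad i=1,2,$$
which implies the H\"older bound.

Clearly $|\cR_1|\lesssim\eps^2$. For $\cR_2$, let $H(y,\ell)=P_\ell h(y)$. The kernel $\partial_\ell P_\ell$ is even, has zero integral and is $O(\rho^{-d})$, so $|\partial_\ell H|\lesssim\eps$. The bracket in $\cR_2$ equals
$$\nabla_y\big[H(y,h(y))-H(y,h(x))\big]-w(y)\,\partial_\ell H(y,h(y)).$$
The function under the gradient is $O(\eps^2\rho)$, and an integration by parts gives $|\cR_2|\lesssim\eps^2$.
\end{proof}

Let $x(t)=\psi(t,a)$, $x'(t)=\psi(t,a')$, $r=|a-a'|$ and $h_*(t)=h(t,x(t))$. Since $|h_*-h(t,x')|\lesssim\eps r$, the function $V(t,\ell)=U(t,x(t),\ell)-U(t,x'(t),\ell)$ satisfies
$$\partial_tV(t,\ell)=-\tfrac12V(t,\ell)-\tfrac12V(t,\ell+h_*(t))+O\big(\eps^{s/2}[w]_s\,r^s\big).$$
The propagator of this equation from $\tau$ to $t$ integrates the shifts in $\ell$ against the measure
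$$e^{-(t-\tau)/2}\exp_*\big(-\tfrac12\mu_{\tau,t}\big),\qquad\mu_{\tau,t}=\int_\tau^t\delta_{h_*(t')}\,dt' .$$
Its total variation is $O(e^{-(t-\tau)/2})$. This is clear if $h_*\equiv0$. Otherwise $\dot h_*=-(1+\overline S)h_*$ by \eqref{h}, so $\mu_{\tau,t}$ differs from $\one_{[h_*(t),h_*(\tau)]}\,d\lambda/\lambda$ by a measure of total variation at most $\int\|\overline S\|_\infty\,dt\lesssim1$. As convolution is commutative, Lemma \ref{K} applies after a dilation. Taking $\ell=0$, we obtain
$$e^{t/2}[w(t)]_s\lesssim[w(0)]_s+\int_0^t\eps(\tau)^{s/2}\,e^{\tau/2}[w(\tau)]_s\,d\tau .$$
By Gronwall's lemma, $[w(t)]_s\lesssim e^{-t/2}[w(0)]_s$. In particular the maximal interval is $[0,\infty)$.

\subsection{Regularity of the profile}
From now on, constants may depend on the datum. By \eqref{v} and \eqref{Sch}, both $e^tu$ and $\phi$ are bounded in $L^\infty$ and are $O(e^{t/2})$ in $C^{1+s}$. Interpolation gives $\|e^tu\cdot\nabla\phi\|_{C^s}\lesssim e^{t/2}$. Also $\|\overline S\|_{C^s}\lesssim e^{-t/2}$. So \eqref{phi} yields $\|\partial_t\phi\|_{C^s}\lesssim e^{-t/2}(1+\|\phi\|_{C^s})$, and by Gronwall's lemma
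$$\|\phi(t)-\phi(\tau)\|_{C^s}\lesssim e^{-\tau/2}\qquad(t\ge\tau).$$
The Littlewood--Paley blocks therefore satisfy $\|\Delta_j\phi(t)\|_\infty\lesssim2^{-j(1+s)}e^{\tau/2}+2^{-js}e^{-\tau/2}$ for $j\geq0$, the last term being absent if $\tau=t$. The choice $e^\tau=\min(2^j,e^t)$ gives
$$\|\Delta_j\phi(t)\|_\infty\lesssim2^{-j(1+s)}\min(2^j,e^t)^{1/2}.$$
Hence $\Phi\in\mathcal C^{s+1/2}$. Summing with the weight $2^j$ gives the three rates for $\|w\|_\infty=e^{-t}\|\nabla\phi\|_\infty$, and Theorem \ref{B}(1) is proved. Summing with the weight $2^{j(1+\delta)}$, for small $\delta>0$, also gives
\begin{equation}\label{fast}
\eps(t)^2\log(1/\eps(t))\lesssim e^{-\kappa t}\qquad\text{for every }\kappa<\min(2,1+2s).
\end{equation}

\subsection{Optimality}
Suppose that, for some $\sigma>s+\frac12$, either $\Phi$ is $C^\sigma$ near $\psi_\infty(a_0)$ or $\|w(t)\|_\infty\lesssim e^{-\sigma t}$. We shall show that $w(0)$ is better than $C^s$ near $a_0$. Decreasing $\sigma$, we may assume $\sigma\ne1$ and $\sigma<\min(2,1+2s)$. We fix $\kappa>\max(1,\sigma)$ in \eqref{fast}. The labels $a,a'$ are taken close to $a_0$, so that $h_*(t)\approx e^{-t}$.

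{\bf Step 1.} We claim that, for some $\delta>0$,
\begin{equation}\label{claim}
|w(t,x(t))-w(t,x'(t))|\lesssim e^{-(s+\frac12+\delta)t}\qquad\text{whenever }r=|a-a'|\le e^{-t}.
\end{equation}
Only the first alternative needs a proof. By \eqref{ext}, $W(t,\ell)=e^tU(t,x(t),\ell)$ solves
$$\partial_tW(t,\ell)=\tfrac12\big(W(t,\ell)-W(t,\ell+h_*(t))\big)+O(e^{(1-\kappa)t}).$$
Backward in time, this equation averages. More precisely, $\pi_{t,t_1}=e^{-(t_1-t)/2}\exp_*(\frac12\mu_{t,t_1})$ is a probability measure with mean $\frac12\int_t^{t_1}h_*\lesssim e^{-t}$, and
$$W(t,\ell)=\int W(t_1,\ell+\lambda)\,\pi_{t,t_1}(d\lambda)+O(e^{(1-\kappa)t}).$$
As $t_1\to\infty$, $W(t_1,\ell)$ tends to $\nabla P_\ell\Phi(\psi_\infty(a))$, uniformly for $\ell$ bounded away from $0$. Put $p(a)=0$ if $\sigma<1$ and $p(a)=\nabla\Phi(\psi_\infty(a))$ if $\sigma>1$. Since $\Phi$ is bounded, and $C^\sigma$ near $\psi_\infty(a_0)$,
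$$|\nabla P_\ell\Phi(\psi_\infty(a))-p(a)|\lesssim\ell^{\sigma-1}\qquad\text{for all }\ell>0 .$$
Take $\ell=e^{-(1+\alpha)t}$ with $\alpha>0$, and use Jensen's inequality if $\sigma>1$. We get $|W(t,\ell)-p(a)|\lesssim e^{(1-\sigma+\alpha)t}$, and the same holds for $a'$. Moreover, $|p(a)-p(a')|\lesssim e^{(1-\sigma)t}$ and $|w-P_\ell w|\lesssim e^{-t/2}\ell^s$. The left-hand side of \eqref{claim} is thus
$$O\big(e^{-(\sigma-\alpha)t}+e^{-(s+\frac12+\alpha s)t}\big),$$
and a small $\alpha$ proves the claim.

{\bf Step 2.} Fix $\alpha'\in(0,1)$ with $(1-\alpha')(s+\delta)>s$. For small $r$, define $t$ by $e^{-t}=r^{1-\alpha'}$. On $[0,t]$ we have $|x(\tau)-x'(\tau)|\le h_*(\tau)$, so \eqref{R2} applies. Its last term is $O([w]_s^2\,r^{s+c})$, with $c=\frac12\min(s,1-s)$. In addition, $|\nabla(P_hw)|\lesssim[w]_sh^{s-1}$ and $\eps(\tau)^2\lesssim e^{-(s+1/2)\tau}$. By \eqref{w}, the function $\zeta(\tau)=e^{\tau/2}\big(w(\tau,x(\tau))-w(\tau,x'(\tau))\big)$ satisfies
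$$|\dot\zeta|\lesssim\eps(\tau)^{1/2}|\zeta|+re^{(1-s)\tau}+e^{-\tau/2}r^{s+c}.$$
We apply Gronwall's lemma backward from $t$ and use \eqref{claim}:
$$|w(0,a)-w(0,a')|\lesssim|\zeta(t)|+re^{(1-s)t}+r^{s+c}\lesssim r^{(1-\alpha')(s+\delta)}+r^{s+\alpha'(1-s)}+r^{s+c}.$$
All three exponents exceed $s$. This contradicts the hypothesis of Theorem \ref{B}(2), and the proof is complete. \qed

\section{Breakdown for large data}\label{S8}

We prove Proposition \ref{C} by placing a thin vertical spike next to a ball. Let $\mathbb B$ be the closed unit ball of $\R^d$, $I=\{2e_1\}\times[-2,2]$ and $A=(2e_1,1)$. Choose nonnegative $f_0^j\in C_c^\infty(\R^n)$ such that $D_0^j=\{|z|<f_0^j(x)\}$ contains $A$, lies within distance $1/j$ of $\mathbb B\cup I$, and converges to $\mathbb B$ in measure. By stability, $\Psi^j_1$ converges uniformly to the flow $\Psi_1$ of the ball. This flow is radial, maps $\mathbb B$ into itself and preserves volume outside $\mathbb B$, so
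$$\Psi_1(X)=(1-m|X|^{-d})^{1/d}X\quad\text{for }|X|\ge1,\qquad m=1-e^{-1}.$$
The compact set $\Psi_1(\mathbb B\cup I)$ meets $\{z=0\}$ only where $|x|\le2(1-2^{-d}m)^{1/d}$. The projection of $\Psi_1(A)$ onto $\{z=0\}$ has $|x|=2(1-5^{-d/2}m)^{1/d}$, which is larger. For large $j$, the symmetric set $D_1^j$ therefore contains $\Psi^j_1(A)$ and its mirror image, but not their midpoint. One of its vertical sections is thus not an interval. \qed

\begin{thebibliography}{9}

\bibitem{BGLV} A. Bertozzi, J. Garnett, T. Laurent and J. Verdera, \emph{The regularity of the boundary of a multidimensional aggregation patch}, SIAM J. Math. Anal. 48 (2016), 3789--3819.

\bibitem{BLL} A. L. Bertozzi, T. Laurent and F. L\'eger, \emph{Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions}, Math. Models Methods Appl. Sci. 22 (2012), suppl. 1, 1140005.

\bibitem{CM} J. C. Cantero and M. Maga\~na, \emph{Persistence of $C^2$ regularity for aggregation patches and a classification for linear transforms of the Newtonian gradient}, arXiv:2611.03258.

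\bibitem{CO} J. C. Cantero and J. Orobitg, \emph{Skeleton for the one-dimensional aggregation equation}, arXiv:2112.14095.

\bibitem{HL} T. Hmidi and D. Li, \emph{Dynamics of one-fold symmetric patches for the aggregation equation and collapse to singular measure}, Anal. PDE 12 (2019), no. 8, 2003--2065; arXiv:1803.07499.

\bibitem{Mi} C. Miranda, \emph{Sulle propriet\`a di regolarit\`a di certe trasformazioni integrali}, Atti Accad. Naz. Lincei Mem. Cl. Sci. Fis. Mat. Natur. (8) 7 (1965), 303--336.

\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps II. Small energy in two dimensions}, Comm. Math. Phys. 224 (2001), 443--544.

\bibitem{Ten} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
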